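\documentclass[oneside, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gen}{\mathscr{L}}

\title[Periodic orbits of reversible IPS]{On the absence of periodic orbits for reversible interacting particle systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting particle systems, Gibbs measures, reversibility, periodic orbits}
\subjclass{Primary 82C22; Secondary 60K35}

\begin{document}

\begin{abstract}
\noindent
By averaging over one period, we give a short proof of the theorem of Jahnel and K\"oppl that, for a short-range interacting particle system in one or two dimensions with a reversible Gibbs measure, every time-periodic measure is stationary and Gibbs. Self-adjointness reduces the problem to stationary measures, and these are handled by one elementary inequality for probability currents. We also show that, with four or more local states, the range condition has to be imposed on the individual transition rates and not only on their sum.
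\end{abstract}
\maketitle

\section{Introduction and motivation}

The law of an irreducible continuous-time Markov chain with finitely many states converges as time tends to infinity. For interacting particle systems on $\Z^d$ it may instead oscillate forever, as the examples of Jahnel and K\"ulske \cite{JK14} in dimensions $d\ge3$ show. Mountford \cite{Mou95} excluded such behaviour for finite-range systems on $\Z$. More recently, Marcovici and Taati \cite{MT26} excluded it in all dimensions for finite-range systems with positive rates and a stationary Bernoulli measure.

For reversible dynamics, the basic tool is the free energy method of Holley \cite{Hol71}. Holley and Stroock \cite{HS77} used it to prove that, for $d\le2$, all stationary measures of a stochastic Ising model are Gibbs, whether or not they are translation invariant. Jahnel and K\"oppl \cite{JK25} extended this to general finite spin spaces and, more importantly, to time-periodic measures. Their proof is the only one we know of. It follows the relative entropy along the orbit and integrates the Holley--Stroock estimates over a period. A Girsanov argument keeps the cylinder probabilities positive along the way, and quantitative differentiation lemmas compare the reversible measure with its specification.

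The purpose of this article is to give a simpler proof. The main observation is that \emph{no estimate along the orbit is needed}. The average of a periodic orbit is a stationary measure, and it dominates a multiple of the average over any shorter time window. If it is reversible, we therefore obtain periodic orbits of a self-adjoint semigroup on $L^2$, and such orbits are constant. This takes a few lines and works in every dimension.

It remains to prove that stationary measures are reversible, which we do from scratch. Here two further simplifications occur. First, we compare the probability fluxes of a stationary measure directly with those of the reversible one, so that the specification enters no estimate. Second, we measure irreversibility by the total variation of the current, whose monotonicity in the volume is the triangle inequality. Positivity of cylinder probabilities is immediate for stationary measures.

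Several ingredients are not ours. Lemma~\ref{lem:key} is a streamlined form of the entropy production estimate of \cite{HS77}, which goes back to a formula in \cite{MOP77}. The summation in Section~\ref{sec:sum} is that of \cite{HS77}; see also \cite[Section~IV.5]{Lig05} and \cite{JK25}. Proposition~\ref{prop:gibbs} is standard. The link between periodic measures and imaginary spectrum of the generator is also known, see for example \cite{FZ20}, but we have not seen it used to reduce the present problem to the stationary one.

\subsection{Structure of the manuscript}
Sections~\ref{sec:setting} and~\ref{sec:results} contain the definitions and the statements. In Section~\ref{sec:strategy} the theorem is deduced from three propositions, which are proved in Sections~\ref{sec:HS} and~\ref{sec:averaging}. Section~\ref{sec:assumptions} discusses the hypotheses and is not needed for the proof of the theorem.

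\section{Setting and notation}\label{sec:setting}

Let $\Omega_0=\{1,\dots,q\}$ with $q\ge2$, and give $\Omega=\Omega_0^{\Z^d}$ the product topology. We write $\Lambda\Subset\Z^d$ for finite sets, $\Omega_\Lambda=\Omega_0^\Lambda$, $\abs{x}$ for the maximum norm, and $\Lambda_n=\{x:\abs x\le n\}$. Configurations on disjoint sets are concatenated by juxtaposition, and $\omega^{x,i}$ is $\omega$ with the spin at $x$ set to $i$. For $\eta\in\Omega_\Lambda$, the cylinder it defines is $[\eta]$, and $\nu(\eta)$ stands for $\nu([\eta])$. The oscillation of a function at a site is $\delta_y f=\sup_{\omega,i}\abs{f(\omega^{y,i})-f(\omega)}$.

\subsection{Gibbs measures and interacting particle systems}
A specification $\gamma$ is a consistent family of probability vectors $\gamma_\Lambda(\cdot|\omega)$ on $\Omega_\Lambda$, indexed by $\Lambda\Subset\Z^d$ and $\omega\in\Omega_{\Lambda^c}$. The set $\mathscr G(\gamma)$ of Gibbs measures consists of those $\nu$ whose conditional law in $\Lambda$ given the exterior satisfies $\nu(\cdot|\omega)=\gamma_\Lambda(\cdot|\omega)$ almost surely, for all $\Lambda\Subset\Z^d$.

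The dynamics is generated by
\[
\gen f(\omega)=\sum_{x\in\Z^d}\sum_{i\in\Omega_0}c_x(\omega,i)\,[f(\omega^{x,i})-f(\omega)].
\]
The values $c_x(\omega,\omega_x)$ do not affect $\gen$, and we set them equal to $1$. The rates are always bounded and continuous, and they satisfy Liggett's condition
\begin{equation}\label{eq:liggett}
\sup_x\sum_{y\ne x}\sum_i\delta_y c_x(\cdot,i)<\infty .
\end{equation}
Then $\gen$ generates a Feller semigroup $(P_t)_{t\ge0}$, and the local functions form a core \cite[Section~I.3]{Lig05}.

\subsection{Stationary measures, reversible measures and orbits}
We consider three sets of probability measures on $\Omega$:
\begin{align*}
\mathscr R&=\{\nu:\ \nu(fP_tg)=\nu(gP_tf)\text{ for all }t\ge0\text{ and all bounded measurable }f,g\},\\
\mathscr S&=\{\nu:\ \nu P_t=\nu\text{ for all }t\ge0\},\\
\mathscr O&=\{\nu:\ \nu P_T=\nu\text{ for some }T>0\}.
\end{align*}
Their elements are called reversible, stationary and periodic. Clearly $\mathscr R\subset\mathscr S\subset\mathscr O$. Apart from the construction of the process, we only quote the usual generator criteria \cite[Propositions~I.2.13 and~II.5.3]{Lig05}: $\nu\in\mathscr S$ if and only if $\nu(\gen f)=0$ for all local $f$, and $\nu\in\mathscr R$ if and only if $\nu(f\gen g)=\nu(g\gen f)$ for all local $f,g$.

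\section{Main results}\label{sec:results}

\subsection{Assumptions on the rates and the specification}
We keep the labels of \cite{JK25}. Translation invariance is never assumed.

\medskip\noindent\textbf{Conditions for the rates.}
\begin{enumerate}[\bfseries (R1)]
\item $M:=\sup_x\sum_i\norm{c_x(\cdot,i)}_\infty<\infty$.
\item Each $c_x(\cdot,i)$ is continuous.
\item $\delta:=\inf_{x,\omega,i}c_x(\omega,i)>0$.
\item $\sum_{y}\abs y\,\sup_x\max_i\delta_{x+y}c_x(\cdot,i)<\infty$.
\end{enumerate}
Note that (R4) implies \eqref{eq:liggett}.

\medskip\noindent\textbf{Conditions for the specification.}
\begin{enumerate}[\bfseries (S1)]
\item Each map $\omega\mapsto\gamma_\Lambda(\eta|\omega)$ is continuous (quasilocality).
\item $\inf_{x,i,\omega}\gamma_x(i|\omega)>0$.
\item $\sum_y\abs y\,\sup_x\max_i\delta_{x+y}\gamma_x(i|\cdot)<\infty$.
\end{enumerate}

\subsection{The theorem}
The following is \cite[Theorem~3.1]{JK25}. Conditions (S2) and (S3) are assumed there, but our proof does not use them.

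\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$, let the rates satisfy \textup{(R1)--(R4)}, and let $\gamma$ satisfy \textup{(S1)}. If some $\mu\in\mathscr G(\gamma)$ is reversible, then
\[
\mathscr O=\mathscr S=\mathscr G(\gamma).
\]
In particular, every periodic orbit $(\nu P_t)_{t\ge0}$ is constant.
\end{theorem}

One point of formulation needs care. The proof in \cite{JK25} uses the range condition for each individual rate, as in (R4) above; see the proof of Lemma~5.8 there. The condition is printed, however, for the total rate $c_x(\omega)=\sum_{i\ne\omega_x}c_x(\omega,i)$, that is, as
\begin{equation}\label{eq:total}
\sum_y\abs y\,\sup_x\delta_{x+y}c_x(\cdot)<\infty .
\end{equation}
The next result shows that Theorem~\ref{thm:main} covers the printed statement for every $q$ for which that statement is true.

\begin{proposition}\label{prop:total}
Consider systems that satisfy \textup{(R1)--(R3)}, \eqref{eq:liggett} and \eqref{eq:total}, and that have a reversible $\mu\in\mathscr G(\gamma)$, where $\gamma$ satisfies \textup{(S1)--(S3)}.
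\begin{enumerate}[\upshape i.]
\item If $q\le3$, every such system satisfies \textup{(R4)}.
\item If $q\ge4$, then in every dimension there is such a system with $\mathscr S\ne\mathscr G(\gamma)$.
\end{enumerate}
\end{proposition}

\section{Proof strategy}\label{sec:strategy}

\subsection{Stationary measures and Gibbs measures}
The first two steps concern stationary measures only. The dimension and the range of the rates matter only in the second.

\begin{proposition}\label{prop:gibbs}
Assume \textup{(R1)--(R3)} and \textup{(S1)}. If some $\mu\in\mathscr G(\gamma)$ is reversible, then $\mathscr R=\mathscr G(\gamma)$.
\end{proposition}

\begin{proposition}[Holley--Stroock principle]\label{prop:HS}
Assume \textup{(R1)--(R4)} and $d\in\{1,2\}$. If there is a reversible measure $\mu$, then $\mathscr S=\mathscr R$.
\end{proposition}

\subsection{Averaging over a period}
The third step holds for every Feller semigroup on a compact metric space.

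\begin{proposition}[Averaging principle]\label{prop:average}
Let $\nu P_T=\nu$ with $T>0$. Then $\bar\nu=\frac1T\int_0^T\nu P_t\,dt$ is stationary. If $\bar\nu$ is reversible, then $\nu$ is stationary.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:gibbs} and~\ref{prop:HS} give $\mathscr S=\mathscr R=\mathscr G(\gamma)$. For $\nu\in\mathscr O$, the stationary measure $\bar\nu$ is therefore reversible, and Proposition~\ref{prop:average} gives $\nu\in\mathscr S$.
\end{proof}

\section{Proof of the Holley--Stroock principle}\label{sec:HS}

\subsection{Currents and reversible measures}
For $x\in\Lambda\Subset\Z^d$, let $E_\Lambda(x)$ be the set of ordered pairs $e=(\eta,\xi)$ in $\Omega_\Lambda$ that differ exactly at $x$, and write $\bar e=(\xi,\eta)$. These pairs, for all $x\in\Lambda$, are the edges of a connected graph on $\Omega_\Lambda$. The \emph{flux} and the \emph{current} of a measure $\nu$ along $e\in E_\Lambda(x)$ are
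\[
J^\nu(e)=\int_{[\eta]}c_x(\omega,\xi_x)\,\nu(d\omega),\qquad j^\nu(e)=J^\nu(e)-J^\nu(\bar e).
\]

\begin{lemma}\label{lem:currents}
Assume \textup{(R1)--(R3)}.
\begin{enumerate}[\upshape i.]
\item A measure $\nu$ is reversible if and only if $j^\nu=0$ in every finite volume.
\item If $\nu$ is stationary and $\eta\in\Omega_\Lambda$, then the currents along the edges starting at $\eta$ sum to zero, and $\nu(\eta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $\eta,\xi\in\Omega_\Lambda$, the number $\nu(\mathbf 1_{[\eta]}\gen\mathbf 1_{[\xi]})$ equals $J^\nu(\eta,\xi)$ if $(\eta,\xi)$ is an edge, and zero otherwise. Since such indicators span the functions of the spins in $\Lambda$, this gives i.

For ii, the equation $\nu(\gen\mathbf 1_{[\eta]})=0$ says that the flux into $\eta$ equals the flux out of $\eta$. If $\nu(\eta)=0$, both vanish, so by (R3) all neighbours of $\eta$ have mass zero. By connectedness all of $\Omega_\Lambda$ would have mass zero, which is absurd.
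\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
Let $\Lambda\Subset\Z^d$ and $\omega\in\Omega_{\Lambda^c}$. Call a probability vector $p$ on $\Omega_\Lambda$ \emph{balanced for $\omega$} if
\begin{equation}\label{eq:balance}
p(\eta)\,c_x(\eta\omega,\xi_x)=p(\xi)\,c_x(\xi\omega,\eta_x)\qquad\text{for all }x\in\Lambda,\ (\eta,\xi)\in E_\Lambda(x).
\end{equation}
By (R3) and connectedness there is at most one such vector. For any $\nu$, any finite $\Delta\supset\Lambda$ and any $\zeta\in\Omega_{\Delta\setminus\Lambda}$,
\[
j^\nu(\eta\zeta,\xi\zeta)=\int_{[\zeta]}\big[\nu(\eta|\omega)\,c_x(\eta\omega,\xi_x)-\nu(\xi|\omega)\,c_x(\xi\omega,\eta_x)\big]\,\nu_{\Lambda^c}(d\omega),
\]
where $\nu_{\Lambda^c}$ is the marginal outside $\Lambda$. The cylinders $[\zeta]$ determine signed measures on $\Omega_{\Lambda^c}$. So, by Lemma~\ref{lem:currents}, $\nu$ is reversible if and only if, for every $\Lambda$, the vector $\nu(\cdot|\omega)$ is almost surely balanced for $\omega$.

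Applied to $\mu$, this shows that $\gamma_\Lambda(\cdot|\omega)$ is balanced for $\mu$-almost every $\omega$. It is then balanced for every $\omega$, by continuity and because $\mu$ charges all cylinders. By uniqueness, $\nu$ is reversible if and only if $\nu(\cdot|\omega)=\gamma_\Lambda(\cdot|\omega)$ almost surely for every $\Lambda$.
\end{proof}

\subsection{The current inequality}
Fix a stationary measure $\nu$ and a reversible measure $\mu$, and write $J=J^\nu$, $j=j^\nu$ and $E_n(x)=E_{\Lambda_n}(x)$. For $x\in\Lambda_n$ put
\[
\beta_n(x)=\sum_{e\in E_n(x)}\abs{j(e)}.
\]
A current in a given volume is the sum of the currents along its extensions to a larger volume. Hence $\beta_n(x)$ is non-decreasing in $n$, and $\nu$ is reversible if all $\beta_n(x)$ vanish. For integers $k\ge0$ put
\[
r(k)=\sum_{\abs y>k}\sup_x\max_i\delta_{x+y}c_x(\cdot,i),\qquad\norm r=\sum_{k\ge0}r(k).
\]
Condition (R4) says precisely that $\norm r<\infty$. Changing one spin at a time and using (R2), we see that for $x\in\Lambda_n$ the function $c_x(\cdot,i)$ varies by at most $r(n-\abs x)$ on each cylinder $[\eta]$ with $\eta\in\Omega_{\Lambda_n}$.

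\begin{lemma}\label{lem:key}
With $K=4M/\delta$ we have, for all $n$,
\[
\sum_{x\in\Lambda_n}\beta_n(x)^2\le K\sum_{x\in\Lambda_n}r(n-\abs x)\,\beta_n(x).
\]
\end{lemma}

\begin{proof}
Let $e=(\eta,\xi)\in E_n(x)$. Both $J(e)/\nu(\eta)$ and $J^\mu(e)/\mu(\eta)$ are averages of $c_x(\cdot,\xi_x)$ over $[\eta]$. They are thus at least $\delta$ and differ by at most $r(n-\abs x)$. With $F(\eta)=\log(\nu(\eta)/\mu(\eta))$, this gives
\[
\log\frac{J(e)}{J^\mu(e)}=F(\eta)+\theta(e),\qquad\abs{\theta(e)}\le\frac{r(n-\abs x)}{\delta}.
\]
Subtract the same identity for $\bar e$. Since $J^\mu(e)=J^\mu(\bar e)$, we get
\[
\log\frac{J(e)}{J(\bar e)}=F(\eta)-F(\xi)+\theta(e)-\theta(\bar e).
\]
Now multiply by $j(e)=-j(\bar e)$ and sum over all edges. The terms containing $F$ cancel by Lemma~\ref{lem:currents}.ii, so
\begin{equation}\label{eq:production}
\sum_{x\in\Lambda_n}\sum_{e\in E_n(x)}j(e)\log\frac{J(e)}{J(\bar e)}\le\frac2\delta\sum_{x\in\Lambda_n}r(n-\abs x)\,\beta_n(x).
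\end{equation}
On the other hand, $\sum_{e\in E_n(x)}(J(e)+J(\bar e))\le2M$, and $(a-b)^2/(a+b)\le(a-b)\log(a/b)$ for $a,b>0$. By the Cauchy--Schwarz inequality,
\[
\beta_n(x)^2\le2M\sum_{e\in E_n(x)}\frac{j(e)^2}{J(e)+J(\bar e)}\le2M\sum_{e\in E_n(x)}j(e)\log\frac{J(e)}{J(\bar e)}.
\]
Sum over $x$ and use \eqref{eq:production}.
\end{proof}

\subsection{Summing over the volumes}\label{sec:sum}

\begin{proof}[Proof of Proposition~\ref{prop:HS}]
For $n\ge1$ set
\[
B_n=\sum_{x\in\Lambda_n}\beta_n(x)^2,\qquad u_n=\sum_{x\in\Lambda_n}r(n-\abs x)\,\beta_n(x)^2,\qquad U_n=u_1+\dots+u_n.
\]
Since $d\le2$, each shell $\{\abs x=m\}$ with $0\le m\le n$ has at most $8n$ sites. Therefore $\sum_{x\in\Lambda_n}r(n-\abs x)\le8n\norm r$, and Lemma~\ref{lem:key} with the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:B}
B_n^2\le8K^2\norm r\,n\,u_n.
\end{equation}
By the monotonicity of $\beta$,
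\[
U_n\le\sum_{x\in\Lambda_n}\beta_n(x)^2\sum_{k=\abs x}^nr(k-\abs x)\le\norm r\,B_n.
\]
Hence $U_n^2\le Cn\,u_n$ for some constant $C>0$. If $U_m>0$ for some $m$, then
\[
\frac1{U_m}\ge\sum_{n>m}\Big(\frac1{U_{n-1}}-\frac1{U_n}\Big)\ge\sum_{n>m}\frac{u_n}{U_n^2}\ge\sum_{n>m}\frac1{Cn}=\infty,
\]
a contradiction. So all $u_n$ vanish. By \eqref{eq:B} all $\beta_n(x)$ vanish, and $\nu$ is reversible.
\end{proof}

\section{Proof of the averaging principle}\label{sec:averaging}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
By periodicity, $\bar\nu P_s=\frac1T\int_s^{s+T}\nu P_t\,dt=\bar\nu$. Now assume that $\bar\nu$ is reversible, so that the $P_t$ are self-adjoint contractions of $L^2(\bar\nu)$. For $0<\varepsilon\le T$,
\[
\nu^\varepsilon:=\frac1\varepsilon\int_0^\varepsilon\nu P_t\,dt\le\frac T\varepsilon\,\bar\nu,
\]
so $\nu^\varepsilon=f\bar\nu$ with a bounded density $f$. Reversibility gives $\nu^\varepsilon P_t=(P_tf)\bar\nu$. As $\nu^\varepsilon P_T=\nu^\varepsilon$, we have $P_Tf=f$ in $L^2(\bar\nu)$. The function $t\mapsto\norm{P_tf}_2$ is thus both periodic and non-increasing, hence constant. By self-adjointness,
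\[
\norm{P_tf-f}_2^2=\norm{P_tf}_2^2-2\norm{P_{t/2}f}_2^2+\norm f_2^2=0.
\]
So $\nu^\varepsilon$ is stationary. As $\varepsilon\downarrow0$ it converges weakly to $\nu$, which is therefore stationary by the Feller property.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The role of the assumptions}\label{sec:assumptions}

\subsection{Higher dimensions}
Proposition~\ref{prop:average} shows that $\mathscr S=\mathscr R$ implies $\mathscr O=\mathscr S$ in any dimension. The extension of Theorem~\ref{thm:main} to $d\ge3$, which is expected in \cite{JK25}, is therefore equivalent to its special case for stationary measures. We do not settle that case: for $d\ge3$ the harmonic series in Section~\ref{sec:sum} is replaced by the convergent series $\sum n^{1-d}$.

\subsection{Total rates and individual rates}
For $q\ge4$, condition \eqref{eq:total} does not tie the dynamics to the geometry of $\Z^d$, and one can hide a tree in the lattice. That a dynamics on a tree can have both reversible and non-reversible stationary measures was shown by Lammers and Toninelli \cite{LT24} for stochastic Ising models. To satisfy (S3) we need a different example, whose reversible measure is a product measure.

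\begin{proof}[Proof of Proposition~\ref{prop:total}]
\textit{Ad i.} For $q=2$ the two conditions coincide. Let $q=3$, fix $x$ and $\omega\in\Omega_{x^c}$, and put $W_i=\gamma_x(i|\omega)\,c_x(i\omega)$. We saw that $\gamma_x(\cdot|\omega)$ satisfies \eqref{eq:balance}, so $\gamma_x(i|\omega)\,c_x(i\omega,k)$ is symmetric in $i$ and $k$. For $\{i,k,l\}=\Omega_0$ it follows that
\[
c_x(i\omega,k)=\frac{W_i+W_k-W_l}{2\gamma_x(i|\omega)}.
\]
By (R1) and (S2), the right-hand side is a uniformly Lipschitz function of the total rates and of $\gamma_x(\cdot|\omega)$. Thus \eqref{eq:total} and (S3) imply (R4).

\medskip\noindent
\textit{Ad ii. Step 1: Three bits.} On $\{0,1\}^3$, let $\phi_k$ flip the $k$th bit for $k=1,2,3$, and let $\phi_0$ flip all three. Put $w(\chi)=2^{\chi_1+\chi_2+\chi_3}$. Let $a_0$ equal $10$ at $011$ and $100$, and $1$ elsewhere. Let $a_1=1$, $a_2(\chi)=b(\chi_1,\chi_3)$ and $a_3(\chi)=b(\chi_1,\chi_2)$, where
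\[
b(0,0)=b(0,1)=-4,\qquad b(1,0)=-\tfrac{19}4,\qquad b(1,1)=-\tfrac{11}8.
\]
Then $a_k\circ\phi_k=a_k$ for each $k$, and
\begin{equation}\label{eq:harmonic}
\sum_{k=0}^3a_k(\chi)\,[w(\phi_k\chi)-w(\chi)]=0\qquad\text{for all }\chi.
\end{equation}
Indeed, up to exchanging the last two bits, the sums are
\begin{align*}
000&:\ 7+1-4-4, & 100&:\ 20-1-\tfrac{19}2-\tfrac{19}2,\\
001&:\ 2+2-8+4, & 101&:\ -2-2-\tfrac{11}2+\tfrac{19}2,\\
011&:\ -20+4+8+8, & 111&:\ -7-4+\tfrac{11}2+\tfrac{11}2.
\end{align*}

\noindent
\textit{Step 2: A spin-flip system.} Let $V$ be the vertex set of a rooted tree in which every vertex has twelve children, arranged in six pairs. Let $H$ be the set of triples $m=(v_1,v_2,v_3)$ formed by a vertex $v_1$ and one of its pairs of children. For $\sigma\in\{0,1\}^{V\sqcup H}$ define
\[
\chi_v=\sigma_v+\sum_{m\ni v}\sigma_m\pmod2,\qquad\chi_m=(\chi_{v_1},\chi_{v_2},\chi_{v_3}).
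\]
Flipping $\sigma_v$ flips only $\chi_v$, and flipping $\sigma_m$ flips exactly the three bits of $\chi_m$. Writing $\sigma^x$ for $\sigma$ flipped at $x$, put $Q=\sum_{m\in H}Q_m$, where
\[
Q_mf(\sigma)=a_0(\chi_m)[f(\sigma^m)-f(\sigma)]+\sum_{k=1}^3a_k(\chi_m)[f(\sigma^{v_k})-f(\sigma)].
\]
Each vertex is the first entry of six triples and belongs to at most one other triple, and $-5<b<0$. Hence $Q$ is a spin-flip generator with flip rates $\kappa_x(\sigma)\in[1,10]$. Each $\kappa_x$ depends on at most $24$ spins, and $\kappa_x(\sigma^x)=\kappa_x(\sigma)$.

The families $(\sigma_m)_{m\in H}$ and $(\chi_v)_{v\in V}$ together form a system of coordinates. Let $\lambda$ be the law under which they are all independent, each $\sigma_m$ is uniform, and each $\chi_v$ equals $1$ with probability $2/3$. Thus $\lambda$ is not the uniform product measure. Given all other coordinates, the pair $(\sigma_m,\chi_m)$ has law proportional to $w(\chi_m)$. On these sixteen states $Q_m$ acts as a symmetric matrix, and it annihilates $w$ by \eqref{eq:harmonic}. Hence $\lambda(Q_mf)=0$, and so $\lambda(Qf)=0$, for all local $f$.

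\medskip\noindent
\textit{Step 3: Constant total rates.} Identify $V\sqcup H$ with $\Z^d$ by any bijection. Split $\Omega_0$ into two classes, labelled $0$ and $1$, with at least two elements each, and let $\sigma_x$ be the class of $\omega_x$. At rate $\kappa_x(\sigma)$, let the spin at $x$ jump to a uniformly chosen state of the other class. At rate $11-\kappa_x(\sigma)$, let it jump to a uniformly chosen different state of its own class. Then (R1)--(R3) and \eqref{eq:liggett} hold, and so does \eqref{eq:total}, because every total rate equals $11$.

Let $\mu$ be the product measure whose marginals give mass $1/2$ to each class and are uniform within classes. Its product specification $\gamma$ satisfies (S1)--(S3), and $\mathscr G(\gamma)=\{\mu\}$. Since $\kappa_x(\sigma^x)=\kappa_x(\sigma)$, the balance equations \eqref{eq:balance} hold, so $\mu$ is reversible.

Finally, let $\nu$ be obtained by drawing $\sigma$ from $\lambda$ and then choosing the spins independently and uniformly within their classes. For local $g$, the function $\bar g(\sigma)=\nu(g\,|\,\sigma)$ is local. Jumps within a class contribute nothing to $\nu(\gen g)$, and the remaining jumps give $\nu(\gen g)=\lambda(Q\bar g)=0$. Thus $\nu$ is stationary, while $\nu\ne\mu$ because $\lambda$ is not uniform.
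\end{proof}

\end{document}
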